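# Dynamic Near-Additive Spanners in Dynamic-Matrix-Inverse Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(1+\epsilon,n^{o(1)})$-spanner with $n^{1+o(1)}$ edges under edge insertions and deletions in $O(n^{1.31})$ time per update, using a Las Vegas algorithm. With current matrix multiplication bounds, the previous best exponents were $3/2$ for spanners and $4/3$ for emulators. Our exponent equals that of dynamic matrix inverse and is optimal under the uMv-hinted uMv conjecture. Deterministically, we obtain the same exponent for emulators and $O(n^{1.408})$ time for spanners. Our spanners change by only $n^{o(1)}$ edges per update. The main tool is a deterministic worst-case reduction from near-additive spanners to bounded-length path queries.

## 1. Introduction

Let $G=(V,E)$ be an undirected unweighted graph on $n$ vertices, undergoing edge insertions and deletions. A weighted graph $H$ on $V$ is a *$(1+\epsilon,\beta)$-emulator* if
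$$d_G(x,y)\le d_H(x,y)\le(1+\epsilon)d_G(x,y)+\beta\qquad\text{for all }x,y.$$
It is a *spanner* if it is also a subgraph of $G$.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb Q$, and let $\omega=\omega(1,1,1)$. Define
$$f(\mu)=\omega(1,1,\mu)-\mu,\qquad g(\mu,\nu)=\omega(1,\mu,\nu)-\nu,$$
$$\rho=\min_{0\le\nu\le\mu\le1}\max\{f(\mu),\,g(\mu,\nu),\,\mu+\nu\}.$$
This is the exponent of the dynamic matrix inverse algorithm of van den Brand, Nanongkai and Saranurak [4].

Extending the bound $\omega\le 9/4$ [5], Uznański [6, Theorem 1.1] proved that for $a\ge b\ge c>0$,
$$\omega(a,b,c)\le\begin{cases}a+b&\text{if }c\le ab/(a+b),\\ (ab+bc+ca)^2/(4abc)&\text{otherwise.}\end{cases}\tag{1}$$
This gives $\rho\le1.30992$ [6, Section 7].

### Previous results

Take $\epsilon$ constant, size $n^{1+o(1)}$ and $\beta=n^{o(1)}$. For a fair comparison, we evaluate the earlier algorithms using (1).

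* Bergamaschi, Henzinger, Probst Gutenberg, Vassilevska Williams and Wein [1] maintain a spanner in $n^{1+\kappa+o(1)}$ time per update, where $\omega(1,1,\kappa)=1+2\kappa$. The exponent was $1.529$ and is now exactly $3/2$. Their algorithm is Monte Carlo, against an oblivious adversary. Their deterministic algorithm recomputes the spanner in $|E|^{1+o(1)}$ time.
* Van den Brand, Forster and Nazari [2] deterministically maintain an emulator, and a $(1+\epsilon)$-approximate $st$-distance, with exponent $\max\{\rho,4/3\}$. This was $1.407$ and is now $4/3$. They obtain neither spanners nor paths.
* Alokhina and van den Brand [3] deterministically maintain a $(1+\epsilon)$-approximate $st$-path with exponent $1.529$, now $3/2$.

### New results

**Theorem 1.** Let $0<\epsilon\le1$ with $1/\epsilon=n^{o(1)}$. Each of the following can be maintained explicitly with $n^{1+o(1)}$ edges.

* **(a)** A $(1+\epsilon,n^{o(1)})$-spanner, with update time $n^{\rho+o(1)}=O(n^{1.31})$. The stretch and size bounds always hold. Against an oblivious adversary, each individual update meets the time bound with high probability.
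* **(b)** A $(1+\epsilon,n^{o(1)})$-spanner, deterministically, with worst-case update time $O(n^{1.408})$.
* **(c)** A $(1+\epsilon,n^{o(1)})$-emulator, deterministically, with worst-case update time $n^{\rho+o(1)}$.

In (a) and (b), every update changes only $n^{o(1)}$ spanner edges. Preprocessing takes $n^{\omega+o(1)}$ time in (a) and (c), and $O(n^{2.315})$ time in (b).

The table compares update-time exponents. The last three rows are Corollary 8.

| Task | Previous | This paper |
|---|---|---|
| Spanner, randomized | $3/2$ [1] | $\rho<1.31$ |
| Spanner, deterministic | $2$ [1] | $1.408$ |
| Emulator, deterministic | $4/3$ [2] | $\rho$ |
| $(1+\epsilon)$-distance, deterministic | $4/3$ [2] | $\rho$ |
| $(1+\epsilon)$-path, deterministic | $3/2$ [3] | $1.408$ |
| $(1+\epsilon)$-path with $n^{1+o(1)}$ query time, randomized | $3/2$ [1] | $1.367$ |

Theorem 9 shows that (a) and (c) are conditionally optimal. The improvement in (a) does not rely on (1): with the matrix multiplication bounds available to [1], it is from $1.529$ to $1.407$. We do not know whether exponent $\rho$ can be achieved for spanners deterministically.

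These results come from one reduction. A *$D$-distance oracle* maintains a digraph under arc insertions and deletions. Given $u,v$, it returns $d(u,v)$ if this is at most $D$, and $\infty$ otherwise. A *$D$-path oracle* also returns a shortest path in the first case.

**Theorem 2.** Let $0<\epsilon\le1$, and let $1\le k\le\log_2n$ be an integer.

* **(a)** Let $\beta=\lceil28k/\epsilon\rceil^k$. A $(1+\epsilon,\beta)$-spanner with $O(\beta n^{1+1/k})$ edges can be maintained using $(2\beta+1)$-path oracles. Each update takes $\tilde O(\beta n^{2/k})$ additional time and changes $\tilde O(\beta n^{2/k})$ spanner edges.
* **(b)** For some $\beta=(2k/\epsilon)^{O(k^2)}$, a $(1+\epsilon,\beta)$-emulator with $O(kn^{1+1/k})$ edges can be maintained using $(2\beta+1)$-distance oracles. Each update takes $\tilde O(n^{1+2/k})$ additional time.

Both reductions are deterministic and worst-case. They use $k$ oracles on at most $3n$ vertices and make $O(kn^{2/k}\log n)$ oracle operations per update. These operations depend only on $G$ and its updates, and not on which shortest paths are returned. Preprocessing, apart from initializing the oracles, takes $\beta(n^\omega+n^{2+1/k})n^{o(1)}$ time.

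**Idea and credit.** Our static construction is a cluster hierarchy in the style of Elkin and Peleg [7]. The new ingredient is an invariant for its intermediate levels: every short distance is either well approximated, or its endpoints are close *in the partial spanner* to a small set $S$.

This invariant survives any number of updates, with no loss in its parameters, if the endpoints of the updated edges join $S$. Each level can therefore be rebuilt lazily on its own schedule. Treating endpoints of recent insertions as centers is an old idea [8]; here it also absorbs deletions. The sources of the algebraic tools are credited in Section 4.

## 2. Certificates

A weighted multigraph $H$ on $V$ is *sound for $G$* if each edge $uv$ has weight at least $d_G(u,v)$. Then $d_H\ge d_G$. We set $d_H(x,\emptyset)=\infty$.

**Definition.** Let $L$ be a positive integer. A pair $(H,S)$ with $S\subseteq V$ is an *$(L,e,r)$-certificate for $G$* if $H$ is sound for $G$ and every ordered pair $x,y$ with $d_G(x,y)\le L$ satisfies
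$$d_H(x,y)\le d_G(x,y)+e\qquad\text{or}\qquad d_H(x,S)\le r.$$

The first lemma carries a certificate across updates.

**Lemma 3 (aging).** Let $(H,S)$ be an $(L,e,r)$-certificate for $G$, with $r\ge L+e$. Suppose $G'$ differs from $G$ only in edges with both endpoints in $W$. Let $Z\supseteq W$ and $s\ge 0$, and suppose that

1. $H'$ is sound for $G'$;
2. $H'$ contains every edge of $H$ that has an endpoint outside $Z$;
3. $d_{H'}(z,W)\le s$ for all $z\in Z$.

Then $(H',S\cup W)$ is an $(L,e,r+s)$-certificate for $G'$.

In particular, if $H$ is a subgraph of $G$, we may take $H'=H\cap G'$, $Z=W$ and $s=0$.

*Proof.* Let $d_{G'}(x,y)\le L$. On a shortest path from $x$ to $y$ in $G'$, let $y'$ be the first vertex in $W\cup\{y\}$. Every edge of the subpath from $x$ to $y'$ has an endpoint outside $W$, so this subpath lies in $G$. Hence $d_G(x,y')\le d_{G'}(x,y)\le L$.

The certificate gives a path $P$ in $H$ starting at $x$. Either it ends at $y'$ and has length at most $d_{G'}(x,y)+e$, or it ends in $S$ and has length at most $r$. In both cases its length is at most $r$.

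If $P$ meets $Z$, its prefix up to the first vertex of $Z$ lies in $H'$ by condition 2. By condition 3, $d_{H'}(x,W)\le r+s$.

Otherwise all of $P$ lies in $H'$. If it ends in $S$, we are done. If it ends at $y'$, then $y'\notin W$. So $y'=y$ and $d_{H'}(x,y)\le d_{G'}(x,y)+e$. ∎

The second lemma shrinks $S$ and moves to a larger distance scale.

**Lemma 4 (thinning).** Let $(H,S)$ be an $(L,e,r)$-certificate for $G$ with $e\le L$. Let $p,\ell$ be positive integers with $2r\le\ell L$. For each $a\in S$, put
$$B(a)=\{b\in S:d_G(a,b)\le2\ell L\},$$
and choose any list $\Gamma(a)\subseteq B(a)$ of size $\min\{p,|B(a)|\}$.

Call $a$ *full* if $|\Gamma(a)|=p$. Let $S'$ be a maximal set of full vertices with pairwise disjoint lists. Let $H'\supseteq H$ be sound for $G$, with $d_{H'}(a,b)=d_G(a,b)$ whenever $b\in\Gamma(a)$.

Then $|S'|\le|S|/p$, and $(H',S')$ is an $(\ell L,\ \ell e+4r,\ 7\ell L)$-certificate for $G$.

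*Proof.* The size bound follows from disjointness. By maximality, the list of any full vertex $a$ meets the list of some vertex of $S'$. Hence
$$d_{H'}(a,S')\le4\ell L\qquad\text{for every full }a.\tag{2}$$

Let $d_G(x,y)\le\ell L$. Cut a shortest path from $x$ to $y$ into at most $\ell$ pieces of length at most $L$. Call a piece *good* if the $H$-distance between its ends exceeds its length by at most $e$. If all pieces are good, then $d_H(x,y)\le d_G(x,y)+\ell e$.

Otherwise let $u$ be the start of the first bad piece and $v$ the end of the last bad piece. All pieces before $u$ and after $v$ are good, so
$$d_H(x,u)+d_H(v,y)\le d_G(x,u)+d_G(v,y)+\ell e.\tag{3}$$
Apply the certificate to the first bad piece and to the reversal of the last bad piece. This gives $a,b\in S$ with $d_H(u,a)\le r$ and $d_H(v,b)\le r$. By soundness,
$$d_G(a,b)\le d_G(u,v)+2r\le2\ell L,$$
so $b\in B(a)$.

If $a$ is not full, then $b\in\Gamma(a)$. The route $x,u,a,b,v,y$ and (3) give $d_{H'}(x,y)\le d_G(x,y)+\ell e+4r$.

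If $a$ is full, then (2) and (3) give
$$d_{H'}(x,S')\le(\ell L+\ell e)+r+4\ell L\le7\ell L.\qquad∎$$

## 3. Proof of Theorem 2

Let $G_t$ be the graph after $t$ updates. Put $\sigma=0$ for part (a) and $\sigma=2(2k-1)^k$ for part (b). Define
$$q=\lceil n^{1/k}\rceil,\qquad p=6q,\qquad \ell=\lceil4(7+\sigma)k/\epsilon\rceil,$$
$$L_i=\ell^i,\qquad T_i=q^{k-i},\qquad\beta=L_k.$$
Note that $q\ge2$, $T_0\ge n$ and $T_k=1$.

### 3.1 Jobs

For each level $i\in\{1,\dots,k\}$ and each multiple $t\ge0$ of $T_i$ there is a *job* $(i,t)$. It produces a pair $(H_{i,t},S_{i,t})$ satisfying the following invariant.

> **(I)** $(H_{i,t},S_{i,t})$ is an $(L_i,\ i\epsilon L_i/k,\ 7L_i)$-certificate for $G_t$, and $|S_{i,t}|<T_i$. In part (a), $H_{i,t}$ is a subgraph of $G_t$. In part (b), its edge weights are at most $2L_i$.

The jobs $(i,0)$ run during preprocessing, in increasing order of $i$. For $t>0$, job $(i,t)$ is spread over updates $t,\dots,t+T_i-1$. In particular, job $(k,t)$ finishes within update $t$.

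For $i\ge2$, the *parent* of $(i,t)$ is $(i-1,t')$, where
$$t'=\max\{0,\ (\lfloor t/T_{i-1}\rfloor-1)T_{i-1}\}.$$
The parent finishes before $(i,t)$ starts, and $t-t'<2T_{i-1}$.

Each job has two steps.

**Step 1: aging.** We obtain a certificate $(H,S)$ for $G_t$ with $|S|\le5T_{i-1}$ and parameters
$$\bigl(L_{i-1},\ (i-1)\epsilon L_{i-1}/k,\ (7+\sigma)L_{i-1}\bigr).$$

For $i=1$, take $H$ to have no edges and $S=V$.

For $i\ge2$, let $W$ be the set of endpoints of updates $t'+1,\dots,t$, so $|W|<4T_{i-1}$. Apply Lemma 3 to the parent's certificate with $s=\sigma L_{i-1}$. This gives $S=S_{i-1,t'}\cup W$. In part (a), take $H=H_{i-1,t'}\cap G_t$. Section 3.4 supplies $H$ for part (b).

**Step 2: thinning.** Apply Lemma 4 in $G_t$. Its hypotheses hold because $r=(7+\sigma)L_{i-1}$ satisfies $4r\le\epsilon L_i/k$.

For each $a\in S$ and $b\in\Gamma(a)$, in part (a) we add a shortest $a$–$b$ path of $G_t$. In part (b) we add an edge $ab$ of weight $d_{G_t}(a,b)\le2L_i$.

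The new error is at most $(i-1)\epsilon L_i/k+4r\le i\epsilon L_i/k$. The new set has size at most $5T_{i-1}/(6q)<T_i$. This proves (I).

**Stretch.** At every time $\tau$, (I) gives $S_{k,\tau}=\emptyset$. So $H_{k,\tau}$ has additive error at most $\epsilon\beta$ on all distances up to $\beta$. A shortest path of length $d$ splits into $\lceil d/\beta\rceil$ pieces of length at most $\beta$, so its total error is at most $\epsilon d+\epsilon\beta$. Thus $H_{k,\tau}$ is a $(1+\epsilon,\beta)$-emulator of $G_\tau$, and in part (a) it is a spanner.

### 3.2 Computing the lists

Fix a balanced binary tree with leaf set $V$, and identify each node with the set $I$ of leaves below it. Each level has its own oracle. The oracle's digraph contains both orientations of each graph edge, and an extra sink $z_I$ for each tree node.

To *mark* $v$, insert the $O(\log n)$ arcs $(v,z_I)$ with $v\in I$. To unmark it, delete them. Then $I$ contains a marked vertex within distance $2L_i$ of $a$ exactly when $d(a,z_I)\le2L_i+1$. By descending the tree, $O(\log n)$ queries find such a vertex or show that none exists. Paths between vertices of $V$ never use the sinks.

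When job $(i,t)$ starts, with $t>0$, its oracle holds $G_{t-T_i}$ and has no marks. The job proceeds as follows.

1. Apply the $T_i$ pending updates, so that the oracle holds $G_t$. Later updates wait for the next job.
2. Mark all of $S$.
3. For each $a\in S$, repeatedly find and unmark a marked vertex within distance $2L_i$. Stop when $p$ have been found or none remains. These vertices form $\Gamma(a)$. Query the path or distance to each of them, and mark them again.
4. Unmark $S$ and choose $S'$ greedily.

Since $p|S|\le30q^2T_i$, this takes $O(q^2T_i\log n)$ oracle and dictionary operations. We execute $O(q^2\log n)$ of them per update on each level. Neither $S$ nor the lists depend on the returned paths, so the oracle operations do not depend on them either.

The preprocessing jobs do not use the oracles. They tabulate all distances up to $2\beta$ in $G_0$ with $2\beta$ Boolean matrix products and read the lists from this table. Each edge of each required path is found by an $O(n)$-time scan. This gives the stated preprocessing bound.

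### 3.3 Maintaining the spanner in part (a)

Here the graphs $H_{i,t}$ are needed only in the analysis. The algorithm keeps a pool of paths and, for each vertex pair, a count of the pool paths using it as an edge. The output $\widehat H$ consists of the edges of the current graph with positive count.

Each path found by job $(i,t)$ enters the pool immediately. The job's paths leave at an even rate during updates $t+4T_i,\dots,t+5T_i-1$.

Let $(i,t_i)$, for $i=1,\dots,k$, be the job $(k,\tau)$ and its ancestors. Every edge of $H_{k,\tau}$ lies on a path found by one of these jobs. Moreover,
$$\tau-t_i\le2\sum_{j=i}^{k-1}T_j<4T_i,$$
so all these paths are still in the pool. Hence $H_{k,\tau}\subseteq\widehat H\subseteq G_\tau$, and $\widehat H$ is a $(1+\epsilon,\beta)$-spanner.

At most five jobs per level have paths in the pool. A level-$i$ job has at most $pn$ paths, each of length at most $2L_i$. Therefore
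$$|\widehat H|\le\sum_i10pnL_i=O(\beta n^{1+1/k}).$$
In one update, $O(q^2\log n)$ paths per level enter or leave the pool. This causes $O(\beta q^2\log n)$ count changes in total and proves part (a).

### 3.4 Aging without paths in part (b)

An emulator edge may become unsound after a deletion, and we do not know its underlying path. To find all edges at risk, we maintain a subgraph $K\subseteq G$ with $\tilde O(n^{1+1/k})$ edges and
$$d_K\le(2k-1)^kd_G=(\sigma/2)\,d_G.$$

We do this by sparsification [9]. Take a tree of depth $k$, with at most $q$ children per node and one leaf per vertex. Leaf $v$ stores the edges whose smaller endpoint is $v$. Each internal node stores a spanner of multiplicative stretch $2k-1$, with $O(kn^{1+1/k})$ edges, of the union of its children's graphs. For an $m$-edge graph, such a spanner is computable deterministically in $O(k(m+n))$ time [10].

The root stores $K$. An update recomputes the $k$ ancestors of one leaf in $\tilde O(n^{1+2/k})$ time. Initialization takes $\tilde O(n^2)$ time.

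Job $(i,t)$, for $i\ge2$, performs Step 1 entirely within update $t$. By breadth-first search from $W$ in $K$, it computes
$$Z=\{v:d_K(v,W)\le\sigma L_{i-1}\}.$$
It copies $H_{i-1,t'}$, removes the edges with both endpoints in $Z$, and adds the search forest with unit weights. Conditions 2 and 3 of Lemma 3 hold by construction.

For soundness, let $uv$ be an edge of $H_{i-1,t'}$. Consider a shortest $u$–$v$ path in $G_{t'}$; its length is at most $2L_{i-1}$.

* If the path avoids $W$, it survives in $G_t$, so the edge remains sound.
* If it meets $W$, its prefix up to the first vertex of $W$ survives, as does its suffix from the last one. So both $u$ and $v$ are within $2L_{i-1}$ of $W$ in $G_t$. Hence $u,v\in Z$, and the edge was removed.

Each level adds at most $(p+1)n$ edges. Thus every $H_{i,t}$ has $O(kn^{1+1/k})$ edges, and Step 1 takes $\tilde O(n^{1+1/k})$ time. We output $H_{k,\tau}$. This proves part (b). ∎

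## 4. Bounded-length oracles

In this section, $O^*(\cdot)$ hides factors $n^{o(1)}\mathrm{poly}(D)$. As usual, $n^{o(1)}$ absorbs the arbitrarily small slack in the definition of $\omega(a,b,c)$.

Let $A_\tau$ be the adjacency matrix of the digraph after $\tau$ updates, with $A_\tau=A_0$ for $\tau<0$. Work in the ring $\mathbb Z[x]/(x^{D+1},\,n^{D+2})$ and put
$$N_\tau=(\mathrm{Id}-xA_\tau)^{-1}=\sum_{j=0}^Dx^jA_\tau^j.$$
The coefficient of $x^j$ in $N_\tau[u,v]$ counts the $u$–$v$ walks of length $j$. This count is smaller than the modulus. So $N_\tau[u,v]$ determines the answer to a distance query.

Ring operations cost $O^*(1)$. Matrix products cost $O^*(n^{\omega(a,b,c)})$: multiply the coefficient matrices over $\mathbb Z$, clearing denominators in the recursive bilinear algorithm, and then reduce.

For times $a\le c$, let $W(a,c)$ be the set of endpoints of updates in $(a,c]$. Let $\Delta_{a,c}=x(A_c-A_a)$. This matrix has at most $c-a$ nonzero entries, all in $W(a,c)\times W(a,c)$. Since $N_a^{-1}-N_c^{-1}=\Delta_{a,c}$,
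$$N_c=N_a(\mathrm{Id}+\Delta_{a,c}N_c).\tag{4}$$

**Batch update.** Let $U=W(a,c)$ and $U\subseteq X\subseteq V$. By (4), $Y=N_c[X,V]$ satisfies
$$Y=N_a[X,V]+N_a[X,U]\,\Delta_{a,c}[U,U]\,Y[U,V].$$
Iterate this equation from $Y=0$. Since $x$ divides $\Delta_{a,c}$, the error after $j$ rounds is divisible by $x^j$. So $D+1$ rounds compute $N_c[X,V]$ from $N_a[X,V]$, using products of shape $|X|\times|U|\times n$.

### 4.1 Distances

The following is a version of the data structure of [4], which was applied to deterministic bounded distances in [2]. We prove it because we need its internal representation.

**Lemma 5.** Fix $0\le\nu\le\mu\le1$. Let $P=\Theta(n^\mu)$ and $Q=\Theta(n^\nu)$ be powers of two with $Q\le P$. There is a deterministic structure $\mathcal S(\mu,\nu)$, with preprocessing time $O^*(n^\omega)$ and worst-case update time $O^*(n^{f(\mu)}+n^{g(\mu,\nu)})$, that has the following properties.

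At time $\tau$ it stores $N_a$, where $a=a(\tau)=(\lfloor\tau/P\rfloor-1)P$. Given a vertex $v$, in $O^*(n^{\mu+\nu})$ time it returns

* the entries $N_\tau[W(a,\tau),v]$, and
* a vector $z$ with $O(P)$ nonzero entries such that $N_\tau e_v=N_az$.

Any entry of column $v$ can then be evaluated in $O^*(n^\mu)$ time. In particular, $\mathcal S(\mu,\nu)$ is a $D$-distance oracle with query time $O^*(n^{\mu+\nu})$.

*Proof.* Compute $N_0$ during preprocessing, and run two background processes.

*Slow process.* For each positive multiple $c$ of $P$, compute $N_c$ from $N_{c-P}$ by a batch update with $X=V$. Spread the work over updates $c,\dots,c+P-1$. This costs $O^*(n^{f(\mu)})$ per update. Retain the last two finished matrices.

*Fast process.* Let $X_c=W(c-2P,c)$, which is empty for $c\le0$. For each positive multiple $c$ of $Q$, compute $N_c[X_c,V]$ during updates $c,\dots,c+Q-1$, as follows.

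Put $c'=c-Q$, $U=W(c',c)$ and $a=a(c)$. Then $a\le c'$ and $W(a,c')\subseteq X_{c'}$. Both $N_a$ and $N_{c'}[X_{c'},V]$ are available throughout these updates. By (4),
$$N_{c'}[U,V]=N_a[U,V]+N_a[U,X_{c'}]\,\Delta_{a,c'}[X_{c'},X_{c'}]\,N_{c'}[X_{c'},V].$$
This is a product of shape $O(Q)\times O(P)\times n$. Now apply a batch update from $c'$ to $c$ with $X=X_{c'}\cup U\supseteq X_c$, and discard the rows outside $X_c$. The cost is $O^*(n^{g(\mu,\nu)})$ per update.

*Query.* Let $a=a(\tau)$ and $c=(\lfloor\tau/Q\rfloor-1)Q$. Since $Q$ divides $P$, we have $a\le c$. Also $W(a,c)\subseteq X_c$, and $N_c[X_c,V]$ is available. Put $U=W(c,\tau)$ and $X=X_c\cup U$. Then $|U|=O(Q)$ and $X\supseteq W(a,\tau)$.

For any vector $\xi$ with $O(Q)$ nonzero entries, we can compute $(N_c\xi)[X]$ in $O^*(PQ)$ time. The entries in $X_c$ come from the stored rows. The entries in $U$ then come from
$$N_c\xi=N_a(\xi+\Delta_{a,c}N_c\xi),$$
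where the vector in parentheses is now known and has $O(P)$ nonzero entries.

By (4), $y=N_\tau e_v$ satisfies $y=N_c(e_v+\Delta_{c,\tau}y)$. The vector in parentheses depends only on $y[U]$ and has $O(Q)$ nonzero entries. As before, $D+1$ rounds of iteration give $y[X]$, in $O^*(PQ)$ total time.

Finally, set $z=e_v+\Delta_{a,\tau}y$. By (4), $y=N_az$. ∎

### 4.2 Paths

Suppose $1\le d=d(u,v)\le D$. A *successor* is an out-neighbor $w$ of $u$ with $d(w,v)=d-1$. A path query reduces to at most $D$ successor queries.

The first path oracle uses Seidel's witness sampling [11], as in [1].

**Lemma 6.** There is an always-correct randomized $D$-path oracle with the preprocessing, update and query bounds of Lemma 5. The query bound holds with high probability when the current digraph is independent of the oracle's random choices.

*Proof.* Name the vertices by binary strings. For each $1\le j\le\lceil\log_2n\rceil+1$, sample $C\log n$ independent sets $R\subseteq V$, including each vertex independently with probability $2^{-j}$.

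For each vertex $u$, sampled set $R$ and bit position $h$, add a source vertex $(u,R,h)$. Give it arcs to those out-neighbors of $u$ that lie in $R$ and have bit $h$ equal to 1. Run Lemma 5 on the resulting graph. It has $O(n\log^3n)$ vertices, and each original update causes $O(\log^3n)$ updates.

Let $Y$ be the set of successors for $(u,v)$. Every out-neighbor of $u$ is at distance at least $d-1$ from $v$. So $d((u,R,h),v)=d$ exactly when some vertex of $Y\cap R$ has bit $h$ equal to 1. If $|Y\cap R|=1$, these queries spell out a successor.

Form a candidate from each $R$, and verify it with an adjacency test and a distance query. If no candidate passes, use breadth-first search. The answer is always correct.

For the $j$ with $2|Y|\le2^j<4|Y|$,
$$\Pr[\,|Y\cap R|=1\,]=|Y|2^{-j}(1-2^{-j})^{|Y|-1}\ge\tfrac14\cdot\tfrac12.$$
Thus, in a fixed digraph, the probability that any pair needs breadth-first search is at most $n^2(7/8)^{C\log n}$. Choosing $C$ large makes this smaller than any prescribed inverse polynomial. ∎

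The deterministic oracle first locates a block of vertices containing a successor. Blocks have been used for path reporting before; see [12]. We gain by refreshing the expensive block tables less often than the matrix used to search inside a block.

**Lemma 7.** There is a deterministic $D$-path oracle with worst-case update and query time $O^*(n^{1.4079})$ and preprocessing time $O^*(n^{2.3146})$.

*Proof.* Fix parameters $\nu\le\mu\le\lambda$ and $b$ in $[0,1]$. Run both $\mathcal S(\lambda,\nu)$ and $\mathcal S(\mu,\nu)$. Partition $V$ into $O(n^b)$ blocks of size $O(n^{1-b})$.

Whenever the slow process of $\mathcal S(\lambda,\nu)$ computes $N_a$, let it also compute
$$B_I=A_a[V,I]\,N_a[I,V]\qquad\text{for every block }I.$$
Here $A_a$ is the coefficient of $x$ in $N_a$. The tables cost $O^*(n^{b+\omega(1,1-b,1)})$ time, spread over $\Theta(n^\lambda)$ updates. They are also computed during preprocessing.

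For a successor query, let $y=N_\tau e_v$. Obtain $z$ and $y[W(a,\tau)]$ from $\mathcal S(\lambda,\nu)$. For each block $I$,
$$\sum_{w\in I}A_\tau[u,w]\,y[w]=B_I[u,V]\,z+\sum_{w\in I}(A_\tau-A_a)[u,w]\,y[w].$$
The last sum involves only $w\in W(a,\tau)$. So all these quantities can be computed in $O^*(n^{\lambda+\nu}+n^{b+\lambda})$ time.

The coefficient of $x^{d-1}$ on the left counts the shortest $u$–$v$ paths whose second vertex is in $I$. Choose a block where it is nonzero. Use $\mathcal S(\mu,\nu)$ to evaluate $y[I]$ in $O^*(n^{\mu+\nu}+n^{1-b+\mu})$ time, and scan $I$ for a successor.

Take $\nu=0.501$, $\mu=0.613$, $\lambda=0.9068$ and $b=0.2052$. By (1), the exponents are bounded as follows.

| Exponent | Upper bound |
|---|---|
| $b+\omega(1,1-b,1)-\lambda$ | $1.40775$ |
| $f(\mu)$ and $f(\lambda)$ | $1.40784$ |
| $g(\lambda,\nu)$ and $g(\mu,\nu)$ | $1.40710$ |
| $\lambda+\nu,\quad \mu+\nu,\quad b+\lambda,\quad 1-b+\mu$ | $1.40780$ |

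The preprocessing exponent is at most $2+1/(4(1-b))<2.3146$. ∎

## 5. Proof of Theorem 1, and approximate shortest paths

Let $\Lambda=\log(\epsilon^{-1}\log n)=o(\log n)$ and $k=\lceil(\log n/\Lambda)^{1/3}\rceil$. Then $k\to\infty$. In both parts of Theorem 2,
$$\log\beta=O(k^2\Lambda)=o(\log n).$$
So $\beta$, $n^{1/k}$ and the oracle depth $D=2\beta+1$ are all $n^{o(1)}$.

* For (a), combine Theorem 2(a) with Lemma 6, choosing $\mu,\nu$ to attain $\rho$. Against an oblivious adversary, the oracle operations are independent of the random choices. Take a union bound over the operations of one update.
* For (b), combine Theorem 2(a) with Lemma 7.
* For (c), combine Theorem 2(b) with Lemma 5. ∎

Taking $k$ to be a large constant instead gives, for any constants $\epsilon,\delta>0$, a $(1+\epsilon,O(1))$-spanner with $O(n^{1+\delta})$ edges and Las Vegas update time $O(n^{\rho+\delta})$.

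**Corollary 8.** Let $0<\epsilon\le1$ with $1/\epsilon=n^{o(1)}$. In a fully dynamic undirected unweighted graph, $(1+\epsilon)$-approximate queries between arbitrary vertex pairs can be supported as follows.

1. Distances deterministically, or paths by a Las Vegas algorithm, in $n^{\rho+o(1)}$ time per update and query.
2. Paths deterministically, in $O(n^{1.408})$ time per update and query.
3. Paths by a Las Vegas algorithm, in $O(n^{1.367})$ time per update and $n^{1+o(1)}$ time per query.

The Las Vegas time bounds hold with high probability against an oblivious adversary.

*Proof.* Maintain a $(1+\epsilon/2,\beta)$-spanner or emulator by Theorem 1. Also maintain one oracle of depth $D=\lceil2\beta/\epsilon\rceil=n^{o(1)}$.

If the distance is at most $D$, the oracle answers exactly. Otherwise run Dijkstra's algorithm on the sparse graph. In that case $\beta$ is at most $\epsilon/2$ times the distance.

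For item 3, use $\mu=0.683$ and $\nu=0.317$ in the extra oracle. Then $\mu+\nu=1$, and (1) gives $f(\mu)<1.3661$ and $g(\mu,\nu)\le1.366$. ∎

## 6. A matching conditional lower bound

The *uMv-hinted uMv problem* [4, Definition 5.11] has parameters $0<\mu,\nu<1$. Put $t_1=n^\mu$ and $t_2=n^\nu$. The problem is over the Boolean semiring and has four phases.

1. Receive matrices $M_1,M_2,M_3$ of sizes $n\times t_1$, $n\times n$ and $t_2\times n$.
2. Receive $I\in[n]^{t_1}$.
3. Receive $J\in[n]^{t_2}$.
4. Receive $i,j\in[n]$, and output $(M_1\,M_2[I,J]\,M_3)[i,j]$.

The conjecture [4, Conjecture 5.12] says that for every $\gamma>0$, no algorithm with polynomial time in phase 1 runs phases 2, 3 and 4 in respective times
$$O(n^{\omega(1,1,\mu)-\gamma}),\qquad O(n^{\omega(1,\mu,\nu)-\gamma}),\qquad O(n^{\mu+\nu-\gamma}).$$
We take it to cover bounded-error algorithms.

The conjecture was recently refuted for thin hints, in a range contained in $\mu<0.173\,\nu$ [13, 14]. We assume it only for $1/2\le\nu\le\mu<1$, which those results do not cover.

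**Theorem 9.** Assume the conjecture in this range. Fix $0<\epsilon<2/7$ and $\gamma>0$. No algorithm with polynomial preprocessing time maintains a $(1+\epsilon,n^{o(1)})$-emulator with $O(n^{\rho-\gamma})$ edges in worst-case update time $O(n^{\rho-\gamma})$.

The proof combines the layered graph of [4] with the chaining construction of [1].

*Proof.* **Choice of parameters.** For $\mu\in[2/3,1]$, the function $g(\mu,\nu)-\mu-\nu$ is continuous and strictly decreasing in $\nu$.

* At $\nu=1/2$ it is nonnegative, because $\omega(1,\mu,\nu)\ge1+\mu$.
* At $\nu=\mu$ it is nonpositive, because $\omega(1,\mu,\mu)\le1-\mu+\omega\mu\le3\mu$.

So it has a unique zero $\nu(\mu)\in[1/2,\mu]$, which depends continuously on $\mu$.

At $\mu=2/3$ we have $f(\mu)\ge4/3\ge\mu+\nu(\mu)$. At $\mu=1$ we have $f(\mu)=\omega-1<3/2\le\mu+\nu(\mu)$. By continuity, there are $1/2\le\nu\le\mu<1$ with
$$f(\mu)=g(\mu,\nu)=\mu+\nu\ge\rho,\tag{5}$$
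where the inequality is the definition of $\rho$.

**Reduction.** Build a graph with layers $0,\dots,7$ of sizes $1,n,t_1,n,n,t_2,n,1$. The matrices $M_1,M_2,M_3$ give the edges between layers 1–2, 3–4 and 5–6, respectively.

* In phase 2, join each vertex $h$ of layer 2 to vertex $I_h$ of layer 3.
* In phase 3, join each vertex $h$ of layer 5 to vertex $J_h$ of layer 4.
* In phase 4, join layer 0 to vertex $i$ of layer 1, and layer 7 to vertex $j$ of layer 6.

If the answer is 1, the end vertices are at distance 7. Otherwise, by parity, their distance is at least 9.

Chain $c=\lceil n^{\gamma/6}\rceil$ copies, identifying the last vertex of each copy with the first vertex of the next. The end-to-end distance is either $7c$ or at least $9c$. For large $n$,
$$7(1+\epsilon)c+n^{o(1)}<9c,$$
so Dijkstra's algorithm on the emulator distinguishes the two cases.

The graph has $O(cn)$ vertices. Inserting one edge in every copy takes $O(c(cn)^{\rho-\gamma})=O(n^{\rho-\gamma/2})$ time. Since $\rho>1$, we may decrease $\gamma$ so that $\rho-\gamma\ge1$. Dijkstra's algorithm then fits within the same bound.

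Phases 2, 3 and 4 therefore take $O(n^{\mu+\rho-\gamma/2})$, $O(n^{\nu+\rho-\gamma/2})$ and $O(n^{\rho-\gamma/2})$ time. By (5), this contradicts the conjecture. ∎
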